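# Lagrangian spheres in $A_n$ Milnor fibres: a short proof of Wu's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that every Lagrangian sphere in a four-dimensional Milnor fibre of type $A$ is obtained from a standard sphere by standard Dehn twists and a Hamiltonian isotopy. We give a direct proof. We place the sphere in a neighbourhood of a union of disjoint symplectic planes, move the planes to standard position, and carry the sphere along by the arguments of Thurston and Moser. The only analytic input is the basic theory of closed holomorphic spheres. The case of $T^*S^2$ is not assumed, and no symplectomorphism group is computed.

## 1. Introduction

Fix $n\ge 2$. For a monic polynomial $p$ of degree $n$, put
$$W_p=\{(x,y,z)\in\mathbb C^3: 2xy=p(z)\},$$
and write $I$ for its complex structure. Let $W=W_{z^n-1}$, with the restriction $\omega$ of the standard symplectic form. The unitary substitution
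$$x=(w_1+iw_2)/\sqrt2,\qquad y=-(w_1-iw_2)/\sqrt2 \tag{1}$$
identifies $W$ with the $A_{n-1}$ Milnor fibre $\{w_1^2+w_2^2+z^n=1\}$.

Suppose $p$ has simple roots. An *arc* for $p$ is a smooth embedding $\gamma:[-1,1]\to\mathbb C$ that meets the roots exactly at its endpoints. Its *matching sphere* is
$$L_\gamma=\{z\in\gamma,\ |x|=|y|\}\subset W_p.$$
Write $p(\gamma(h))=2(1-h^2)e(h)^2$ with $e$ smooth and nowhere zero. Then $L_\gamma$ is the image of the sphere $|\xi|^2+h^2=1$ under the embedding $(\xi,h)\mapsto(e(h)\xi,e(h)\bar\xi,\gamma(h))$, so it depends smoothly on $(p,\gamma)$. It is Lagrangian because it lies in a level set of $|x|^2-|y|^2$ and is invariant under the Hamiltonian flow of that function.

The *standard spheres* $L_1,\dots,L_{n-1}\subset W$ are the matching spheres of a chain of $n-1$ segments joining consecutive roots of unity.

**Theorem** (Wu [Wu, Theorem 1.1]). *Every embedded Lagrangian sphere $L\subset(W,\omega)$ is carried to a matching sphere by a compactly supported Hamiltonian isotopy. Consequently $L$ is Hamiltonian isotopic to the image of $L_1$ under a product of Dehn twists along standard spheres and their inverses.*

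Ritter [R] showed that closed exact Lagrangians in $W$ are spheres. So, as in [Wu], the theorem covers all of them.

### Previous work

Hind [H] proved the cases $A_1$ and $A_2$ by neck stretching. Wu's proof of the general case has two halves.

1. The group $\mathrm{Symp}_c(W)$ acts transitively on Lagrangian spheres. This uses the $A_1$ case and the minimal intersection theorem of Li–Wu [LW], which rests on Seiberg–Witten theory and neck stretching. It also uses connectedness of a space of relative ball packings, proved by inflation along nodal curves in families.
2. The group $\pi_0\mathrm{Symp}_c(W)$ is generated by the standard twists. This uses the computations of Seidel [S1] and Evans [E], together with ball swapping.

Buck [B] proved the analogous classification in the quotients $B_{d,p,q}$ of these Milnor fibres. He makes $L$ isotopic to a matching cycle of a pseudoholomorphic Lefschetz fibration, using neck stretching and the intersection theory of punctured curves. Adaloglou, Bargalló i Gómez and Hauber [ABH] recently classified Lagrangian pinwheels in $B_{p,q}$, using neck stretching, rational blow-up and a computation of $\mathrm{Symp}_c$.

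### What is new

The theorem is Wu's, and the contribution here is the proof. Its new point is that one only needs to control a thin neighbourhood of a single fibre of the function $x$. We call such a neighbourhood a *tube*. Tubes need only be embedded tamely, not symplectically, so ordinary tubular neighbourhoods suffice to construct them. An explicit formula then turns a path of tubes into a Lagrangian isotopy.

The proof uses no neck stretching, punctured curves, Seiberg–Witten theory, ball packings or generic almost complex structures. It uses no classification theorem for symplectic manifolds or their automorphisms. In particular it reproves Hind's theorem for $T^*S^2$. Wu's separate theorem on $\pi_0\mathrm{Symp}_c(W)$ is neither used nor reproved.

Several ingredients are borrowed. Replacing a Lagrangian sphere by a $(-2)$-curve is an idea used in [LW], where it is credited to Hind. Evans [E] obtains braids by following exceptional spheres along a divisor. Lemma 5 is a case of the analysis of rulings due to Gromov [Gr] and McDuff [M]. Formula (2) is Thurston's construction [T], in the tame form used by Gompf [Go].

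### Results we quote

A 2-form $\Omega$ *tames* $J$ if $\Omega(v,Jv)>0$ for all $v\neq0$. This condition is open, is convex in $\Omega$, and implies that $\Omega$ is nondegenerate. The complex structures tamed by a given symplectic form on a vector space form a contractible space.

A *$J$-sphere* is the image of a simple $J$-holomorphic map from $\mathbb P^1$. The following hold for every tame $J$ on a closed symplectic 4-manifold; see [MS, §§2.6, 3.3, 5.3], [HLS] and [We, Chapter 2].

* **Compactness.** A sequence of $J$-spheres of bounded area has a subsequence converging, as sets and in homology, to a connected union of $J$-spheres with positive multiplicities. In particular, $J$-spheres of bounded area represent only finitely many classes.
* **Positivity and adjunction.** Distinct $J$-spheres satisfy $C\cdot C'\ge0$. The value is $0$ exactly when they are disjoint, and $1$ exactly when they meet once, transversally. Also $c_1(C)\le C^2+2$, with equality exactly when $C$ is embedded.
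* **Automatic regularity.** An embedded $J$-sphere of square $-1$ persists, smoothly and locally uniquely, under small deformations of $J$. One of square $0$ has a neighbourhood smoothly fibred by embedded $J$-spheres.

The second sentence of the theorem also uses a standard fact of Picard–Lefschetz theory ([MaS, Lemma 7.1]; see also [S2, Lemma 16.13]).

* **Half twists.** The Dehn twist along $L_\delta$ takes $L_\gamma$, up to Lagrangian isotopy, to the matching sphere of the image of $\gamma$ under the half twist along $\delta$.

The remaining tools are classical: the theorems of Moser and Weinstein, the Nakai–Moishezon ampleness criterion, and elementary differential topology, including the connectedness of $\mathrm{Diff}(D^2,\partial)$ [Sm]. Since $H^1(S^2;\mathbb R)=0$, every isotopy of Lagrangian spheres is induced by a compactly supported Hamiltonian isotopy.

## 2. Tubes

Put
$$Z_p=\{x=0\}\subset W_p,\qquad N_p(c)=\{|x|\le c\}\subset W_p .$$
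The set $Z_p$ consists of one copy of the $y$-plane for each distinct root of $p$. Where $y\ne0$, the functions $(y,z)$ are coordinates on every $W_p$. So the formula
$$\iota(x,y,z)=\Big(\frac{z^n-1}{2y},\,y,\,z\Big)$$
embeds $W_p\cap\{y\neq0\}$ holomorphically in $W$.

**Definition.** A *tube* is a smooth embedding $\psi:N_p(c)\to W$, where $c>0$ and $p$ has simple roots, such that

* **(T1)** $\psi=\iota$ on $\{|y|\ge R\}$ for some $R>0$;
* **(T2)** $\psi^*\omega$ tames $I$.

In a *path of tubes*, $p_t$, $c_t$ and $\psi_t$ vary smoothly with $t\in[0,1]$, and one $R$ works for all $t$.

The set $N_p(c)\cap\{|y|\le R\}$ is compact. Hence a tube is proper, and it is holomorphic outside a compact set. The inclusions $N_{z^n-1}(c)\subset W$ are tubes.

**Proposition 1.** *For every Lagrangian sphere $L\subset W$ there are a tube $\psi:N_p(c)\to W$ and an arc $\gamma$ for $p$ such that $L_\gamma\subset\{|x|<c\}$ and $\psi(L_\gamma)=L$.*

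**Proposition 2.** *Every tube is the end of a path of tubes that starts at an inclusion.*

**Proposition 3.** *Let $\psi_t:N_{p_t}(c_t)\to W$ be a path of tubes starting at an inclusion, and let $\gamma_t$ be a smooth family of arcs for $p_t$. Suppose that $L_{\gamma_t}\subset\{|x|<c_t\}$ for $t=0,1$, and that $\psi_1(L_{\gamma_1})$ is Lagrangian. Then $\psi_1(L_{\gamma_1})$ is Lagrangian isotopic to $L_{\gamma_0}$.*

**Proof of the theorem.** Write $L=\psi(L_\gamma)$ by Proposition 1, and take a path of tubes ending at $\psi$ by Proposition 2. Extend the motion of the roots of $p_t$ to an isotopy of $\mathbb C$. This gives arcs $\gamma_t$ with $\gamma_1=\gamma$. By first running through a path of inclusions, we may make $c_0$ so large that $L_{\gamma_0}\subset\{|x|<c_0\}$. Proposition 3 now shows that $L$ is Lagrangian isotopic, hence Hamiltonian isotopic, to $L_{\gamma_0}$.

The braid group acts transitively on isotopy classes of arcs, and it is generated by the half twists along the standard segments. The second assertion therefore follows from the half twist formula. ∎

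## 3. Carrying a sphere along a path of tubes

Write $d^c\phi=-\frac14\,d\phi\circ I$. Put $\rho=|x|^2+|y|^2+|z|^2$ and $\alpha=d^c\rho|_W$, so that $\omega=d\alpha$. The following cut-off lemma takes care of infinity.

**Lemma 4.** *Let $\phi$ be an exhausting function on $W$ with $dd^c\phi$ Kähler. Let $\eta$ be a 1-form on $W$ such that $d\eta$ tames $I$ on $\{r\le\phi\le r+1\}$. Then there are $\varepsilon>0$ and a 1-form $\hat\eta$ such that*

* *$\hat\eta=\varepsilon\eta$ on $\{\phi\le r\}$;*
* *$\hat\eta=d^c\phi$ outside a compact set;*
* *$d\hat\eta$ tames $I$ on $\{\phi\ge r\}$.*

*This can be done smoothly in compact families of $\eta$, with a fixed compact set.*

*Proof.* Let $f$ have compact support and equal $1$ near $\{\phi\le r+1\}$. Let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,r]$ and $g=1$ on $[r+1,\infty)$. Set
$$\hat\eta=\varepsilon f\eta+g(\phi)\,d^c\phi.$$
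The differential of the second term is $g(\phi)\,dd^c\phi+g'(\phi)\,d\phi\wedge d^c\phi$. It is nonnegative on complex lines, and it is Kähler on $\{\phi\ge r+1\}$. So every sufficiently small $\varepsilon$ works. ∎

**Proof of Proposition 3.** *Step 1: move the spheres into the tubes.* For $\lambda_t>0$, the map
$$M_t(x,y,z)=(\lambda_tx,\ y/\lambda_t,\ z)$$
is a holomorphic automorphism of $W_{p_t}$. Choose $\lambda_t$ smoothly, with $\lambda_0=\lambda_1=1$, so that $M_t(L_{\gamma_t})\subset\{|x|<c_t\}$ for all $t$. On the image $T_t\subset W$ of $\psi_t$, define
$$\Lambda_t=\psi_tM_t(L_{\gamma_t}),\qquad J_t=(\psi_t)_*I,\qquad \alpha_t=(\psi_tM_t)_*d^c\rho,\qquad u_t=c_t^{-1}\,x\circ\psi_t^{-1}.$$
Both $\omega$ and $d\alpha_t$ tame $J_t$, and $d\alpha_t$ vanishes on the sphere $\Lambda_t$. The function $u_t$ maps $T_t$ to the closed unit disc and is $J_t$-holomorphic.

Fix $b<1$ with $|u_t|<b$ on $\Lambda_t$ for all $t$. Fix $r$ such that, for all $t$, we have $\Lambda_t\subset\{\rho<r\}$ and $J_t=I$ on $T_t\cap\{\rho\ge r\}$.

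*Step 2: find symplectic forms that vanish on the spheres.* Choose $\chi:\mathbb C\to[0,1]$ supported in the open unit disc and equal to $1$ near $\{|u|\le b\}$. Choose a 2-form $\sigma\ge0$ on $\mathbb C$ that is supported in $\{b<|u|<1\}$ and positive on the support of $d\chi$. Tubes are proper, so $\chi_t=\chi\circ u_t$ and $u_t^*\sigma$ extend smoothly by zero to $W$.

In the same way, pulling back $\sigma$ by $(w,t)\mapsto u_t(w)$ gives a closed form on $W\times[0,1]$. It is exact on $W\times\{0\}$, because $u_0$ extends to the function $x/c_0:W\to\mathbb C$. It is therefore exact, and so $u_t^*\sigma=d\theta_t$ for a smooth family of 1-forms $\theta_t$ on $W$.

For a constant $K>0$, put
$$\eta_t=\chi_t\alpha_t+(1-\chi_t)\alpha+K\theta_t. \tag{2}$$
Then $d\eta_t=\omega$ outside $T_t$, and $d\eta_t=d\alpha_t$ near $\Lambda_t$. On $T_t$,
$$d\eta_t=\big[\chi_t\,d\alpha_t+(1-\chi_t)\,\omega\big]+u_t^*d\chi\wedge(\alpha_t-\alpha)+K\,u_t^*\sigma .$$

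Evaluate the three terms on $(v,J_tv)$, where $v$ is a unit vector. The first is positive and the third is nonnegative. The second can be nonzero only if $v$ is based over the support of $d\chi$ and $du_t(v)\ne0$, and in that case the third is positive. Thus $u_t^*\sigma(v,J_tv)>0$ wherever the sum of the first two terms is $\le0$. By compactness, one large $K$ makes $d\eta_t$ tame $J_t$ on $T_t\cap\{\rho\le r+1\}$ for all $t$.

In particular, $d\eta_t$ tames $I$ on $\{r\le\rho\le r+1\}$. Apply Lemma 4 with $\phi=\rho$, and put $\omega_t=d\hat\eta_t$. This form vanishes on $\Lambda_t$, and $\hat\eta_t-\alpha$ is supported in a fixed compact set. At each point, $\omega$ and $\omega_t$ tame a common complex structure, namely $J_t$ on $T_t$ and $I$ elsewhere. Hence
$$\omega_{s,t}=(1-s)\,\omega+s\,\omega_t$$
is symplectic for all $(s,t)\in[0,1]^2$.

*Step 3: apply Moser's argument.* Moser's argument in the variable $s$ gives a smooth family of compactly supported diffeomorphisms $f_{s,t}$ with $f_{0,t}=\mathrm{id}$ and $f_{s,t}^*\omega_{s,t}=\omega$.

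The form $\omega_{s,t}$ vanishes on $\Lambda_t$ when $s=1$. It also does so when $t\in\{0,1\}$, because $\Lambda_0$ and $\Lambda_1$ are $\omega$-Lagrangian. Along these three sides of the square, the spheres $f_{s,t}^{-1}(\Lambda_t)$ form an $\omega$-Lagrangian isotopy from $\Lambda_0=L_{\gamma_0}$ to $\Lambda_1=\psi_1(L_{\gamma_1})$. ∎

## 4. Holomorphic spheres

The cores of our tubes will come from holomorphic spheres in two closed manifolds, $X$ and $\widetilde X$.

### The compactification $X$

Let $X$ be the blow-up of $\mathbb P^1\times\mathbb P^1$, with coordinates $(x,z)$, at the $n$ points $x=0$, $z^n=1$. Let $D_0$ be the proper transform of $\{x=0\}$, and put
$$D_\infty=\{x=\infty\},\qquad F=\{z=\infty\},\qquad D=D_0\cup D_\infty\cup F .$$
Then $W=X\setminus D$. The functions $(z,1/y)$ are coordinates near $D_0\setminus F$, which is the curve $1/y=0$.

The divisor $D_0+D_\infty+(n+1)F$ has intersection numbers $1$, $n+1$, $2$ with $D_0$, $D_\infty$, $F$. It meets every other curve, since $W$ is affine. So it is ample by the Nakai–Moishezon criterion. Hence $X$ has a Kähler form whose restriction to $W$ is $dd^c\phi$ with $\phi$ exhausting.

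Call an almost complex structure $J$ on $W$ *admissible* if it is tamed by $\omega$ and equals $I$ outside a compact set. Such a $J$ extends to $X$. It is tamed there by the symplectic form $d\hat\alpha$ given by Lemma 4, applied to this $\phi$ with $\eta=\alpha$ and $r$ large. By Stokes' theorem, every $J$-sphere in $X$ meets $D$.

### Replacing $L$ by a $(-2)$-sphere

For $s\ge0$, let $Q_s=\{2xy=\zeta^2-s\}$. In the coordinates $w=(w_1,w_2,\zeta)$ given by (1), this is the quadric $w\cdot w=s$. Its real equations are
$$|\mathrm{Re}\,w|^2-|\mathrm{Im}\,w|^2=s,\qquad \mathrm{Re}\,w\cdot\mathrm{Im}\,w=0.$$
Write $T^*S^2=\{(q,v)\in\mathbb R^3\times\mathbb R^3:|q|=1,\ q\cdot v=0\}$, with symplectic form $-d(v\cdot dq)$. On $\bigcup_{s\ge0}Q_s\setminus\{0\}$, define the smooth map
$$\Phi(w)=\Big(\frac{\mathrm{Re}\,w}{|\mathrm{Re}\,w|},\ |\mathrm{Re}\,w|\,\mathrm{Im}\,w\Big)\in T^*S^2 .$$
It is $SO(3)$-equivariant and pulls $v\cdot dq$ back to $\mathrm{Im}\,w\cdot d\,\mathrm{Re}\,w$. It satisfies $|v|\le|w|^2/2$, with equality on $Q_0$. It restricts to the usual symplectomorphisms
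$$Q_s\to T^*S^2\quad(s>0),\qquad\qquad Q_0\setminus\{0\}\to T^*S^2\setminus S^2 .$$
For $s>0$ it sends the real sphere $Q_s\cap\mathbb R^3$ onto the zero section.

Let $L\subset W$ be a Lagrangian sphere. By Weinstein's theorem, identify a neighbourhood of $L$ with a neighbourhood of the zero section. Near $w=0$ we then regard $\Phi$ as a map into $W$. It identifies a punctured neighbourhood of the vertex of the cone $Q_0$ with a deleted neighbourhood of $L$.

Blowing up the vertex resolves $Q_0$, and the exceptional curve is a sphere $S$ of square $-2$. Glue a neighbourhood of $S$ to $X\setminus L$ by $\Phi$. This gives a closed connected manifold
$$\widetilde X=(X\setminus L)\cup S.$$

Choose an $\omega$-tame $J$ on $W\setminus L$ that equals $I$ near $D$ and equals the complex structure of $Q_0$ near $L$. It extends to $\widetilde X$. To tame it, take $d\hat\alpha$ as above and add a small positive multiple of $dd^c(f\log|w|^2)$, where $f$ is a cut-off function supported near $S$ and equal to $1$ on a smaller neighbourhood. Near $S$, the sum is the restriction of a product Kähler form on $\mathbb C^3\times\mathbb P^2$.

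Since $H^1(S^2;\mathbb R)=0$, the form $\omega$ has a primitive on $W$ equal to $-v\cdot dq$ near $L$. On the cone this is $-\mathrm{Im}\,w\cdot d\,\mathrm{Re}\,w$, so it extends smoothly over $S$. By Stokes' theorem, $S$ is the only $J$-sphere in $\widetilde X$ that misses $D$.

### Lines

In either $X$ or $\widetilde X$, call a $J$-sphere a *line* if it meets $D_0$ and misses $D_\infty\cup F$.

**Lemma 5.** *Lines are embedded, are pairwise disjoint, have square $-1$, and meet $D_0$ once, transversally. Moreover:*

1. *For every admissible $J$ there are exactly $n$ lines in $X$. They vary smoothly along any smooth path of admissible structures on $X$.*
2. *There are exactly $n-1$ lines in $\widetilde X$. One of them meets $S$ once, transversally, and the others miss $S$.*

*Proof.* We treat both manifolds together; for $X$, omit $S$ throughout. Call a connected union of $J$-spheres with positive multiplicities a *fibre* if its class is $[F]$.

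Since $F^2=0$, every $J$-sphere has nonnegative intersection with $F$. So every component $C$ of a fibre has $C\cdot F=0$. Positivity also gives:

$(*)$ *A $J$-sphere $C$ with $C\cdot F=0$ is a component of every fibre that it meets.*

By connectedness, two fibres that meet therefore have the same components.

We have $D_0\cdot F=D_\infty\cdot F=1$, so neither $D_0$ nor $D_\infty$ is a component of a fibre. Hence each fibre has exactly one component $A$ meeting $D_0$ and exactly one component $B$ meeting $D_\infty$. These have multiplicity one, and $A\cdot D_0=B\cdot D_\infty=1$. Any other component misses $D$, so it is $S$.

*The shape of a fibre.* An irreducible fibre is embedded, by adjunction. In a reducible fibre, connectedness and $C\cdot F=0$ force $C^2<0$ for each component $C$. So $c_1(C)\le1$. Since $c_1(F)=2$ and $c_1(S)=0$, it follows that $A\ne B$ and that both are embedded of square $-1$.

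Write the fibre as $A+B+mS$. Intersecting it with $A$, $B$ and $S$ gives
$$A\cdot B+m\,A\cdot S=1,\qquad A\cdot B+m\,B\cdot S=1,\qquad A\cdot S+B\cdot S=2m .$$
Thus $A\cdot B+m^2=1$. If $m=0$, the fibre is a pair of spheres that meet once and miss $S$. If $m=1$, it is a chain $A,S,B$. The Euler characteristics of these two configurations are $3$ and $4$.

*Counting the reducible fibres.* A class of negative square contains at most one $J$-sphere. So, by compactness, the number $k$ of reducible fibres is finite. Their complement $U$ is connected.

The union of the irreducible fibres contains $F$. It is open by automatic regularity, and closed in $U$ by compactness. It therefore equals $U$, which is thus an $S^2$-bundle over $D_0$ minus $k$ points. By $(*)$, the sphere $S$ lies in exactly one fibre.

The Euler characteristic is therefore $2(2-k)+3k=k+4$ for $X$, and $k+5$ for $\widetilde X$. Both manifolds have Euler characteristic $n+4$, since $\widetilde X\setminus S=X\setminus L$. So $k=n$ for $X$, and $k=n-1$ for $\widetilde X$.

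By $(*)$, the lines are exactly the components $A$ of the reducible fibres. This proves everything except smooth dependence. For that, note that the $n$ lines in $X$ persist under small changes of $J$ by automatic regularity. They remain distinct lines, and by the count there are no others. ∎

## 5. From lines to tubes

We need three elementary observations.

**Straightening.** Near $D_0$, a line is a graph $z=a+g(1/y)$, with $g$ holomorphic and $g(0)=0$. Fix a smooth function $\beta:[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on $[1,\infty)$. Replace the graph by
$$z=a+\beta(|y|/R)\,g(1/y),\qquad x=(z^n-1)/2y .$$
For $|y|\ge R/2$, the first derivatives of $z$ and $x$ are $O(R^{-2})$. So for large $R$ the modified lines are still $\omega$-symplectic. They remain embedded and disjoint, because the changes take place in small disjoint charts at their points on $D_0$. Each now contains a straight end $\{z=a,\ |y|\ge R\}$. One $R$ works for a compact family, and an end that is already straight is unchanged.

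We can also straighten the line that meets $S$, near $S$. There it projects to a smooth holomorphic disc through the vertex of $Q_0$, tangent to a generator of the cone. The group $SO(3)$ is transitive on the generators. After rotating the Weinstein chart, we may assume that the disc is tangent to the $y$-axis. It is then a graph
$$\zeta=g(y)=O(y^2),\qquad x=\zeta^2/2y.$$
Multiply $g$ by $1-\beta(|y|/\varepsilon)$. For $|y|\le\varepsilon$ the first derivatives of $\zeta$ and $x$ are $O(\varepsilon)$. So for small $\varepsilon$ the disc stays symplectic, and it now coincides with the $y$-axis near the vertex.

Both modifications are smooth isotopies of the closed spheres, so the squares remain $-1$.

**Shearing.** Let $f(y,\xi)$ be an orientation-preserving local diffeomorphism into $W$, defined near an open subset of the axis $\xi=0$ in $\mathbb C^2$. Suppose $f^*\omega$ is positive on the axis. Split the tangent space into the axis and its symplectic orthogonal. At points of the axis this gives
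$$f^*\omega=\tfrac i2\big(\kappa_1\,\nu\wedge\bar\nu+\kappa_2\,d\xi\wedge d\bar\xi\big),\qquad \nu=dy+k\,d\xi+\mu\,d\bar\xi,$$
where $\kappa_1,\kappa_2>0$ and $k,\mu\in\mathbb C$ are smooth functions of $y$. For a vector $v=(v_1,v_2)$,
$$f^*\omega(v,Iv)=\kappa_1|v_1+kv_2|^2+(\kappa_2-\kappa_1|\mu|^2)\,|v_2|^2 .$$
So $f^*\omega$ tames $I$ exactly where $\kappa_1|\mu|^2<\kappa_2$.

Let $\chi(y)\in[0,1]$ be a cut-off function equal to $1$ wherever this inequality fails. Replace $f$ by
$$f\big(y-\chi(y)\mu(y)\bar\xi,\ \xi\big).$$
This does not change $f$ on the axis, and it replaces $\mu$ by $(1-\chi)\mu$. The new pullback of $\omega$ therefore tames $I$ along the whole axis. We may take $\chi$ supported in any neighbourhood of the set where taming failed. The same formula works with a parameter $t$.

**Shrinking.** Fix $R'$. On $N_q(c)\cap\{|y|\le R'\}$ we have $|q(z)|\le2cR'$. So this set lies in any given neighbourhood of the compact set $Z_p\cap\{|y|\le R'\}$, once $c$ is small and the monic polynomial $q$ is close to $p$.

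Now suppose a map $\psi$ satisfies (T1), and that $R'>R$ exceeds $|y|$ on $\psi(\{|y|\le R\})$. Since $\iota$ is injective and preserves $y$, any two distinct points with the same image lie in $\{|y|\le R'\}$. Also (T2) is automatic on $\{|y|\ge R\}$. Thus, for small $c$, both injectivity and (T2) need only be checked near a compact part of $Z_p$.

### Proof of Proposition 2

Let $\psi:N_p(c)\to W$ be a tube. Extend $\psi_*I$ to an admissible structure $J_1$. Join $J_0=I$ to $J_1$ by admissible structures $J_t$ that equal $I$ outside a fixed compact set.

Lemma 5 gives a smooth family of $n$ disjoint lines. At $t=0$ they are the closures of the components of $Z_{z^n-1}$. At $t=1$ they are the closures of the components of $\psi(Z_p)$. Straighten the family near $D_0$; this changes nothing at $t=0,1$.

Let the $j$-th sphere meet $D_0$ at $z=a_j(t)$, and put $p_t=\prod_j(z-a_j(t))$. These polynomials have simple roots, with $p_0=z^n-1$ and $p_1=p$. Take $R$ large. Removing the straight end $\{z=a_j(t),\ R<|y|\le\infty\}$ from the $j$-th sphere leaves a closed symplectic disc $\Delta_j(t)\subset W$, which is straight near its boundary.

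Near the $j$-th component of $Z_{p_t}$, the functions $(y,x)$ are coordinates on $W_{p_t}$. By isotopy extension there is a smooth family of embeddings $\psi_t(y,x)$, defined for $|y|\le R$ and small $x$, such that

* $\psi_0$ is the inclusion;
* $\psi_t$ maps the disc $x=0$ onto $\Delta_j(t)$;
* $\psi_t=\iota$ near $|y|=R$.

The maps $\psi_1$ and $\psi$ are two tubular neighbourhoods of $\Delta_j(1)$ that agree near $|y|=R$. They are isotopic through such maps. Indeed, their restrictions to the disc differ by an element of the connected group $\mathrm{Diff}(D^2,\partial)$. Once these restrictions agree, the normal derivatives differ by a map $(D^2,\partial)\to(GL_2^+(\mathbb R),1)$, which is null-homotopic since $\pi_2(GL_2^+(\mathbb R))=0$. Uniqueness of tubular neighbourhoods then applies. Appending this isotopy, with $p_t=p$ constant, we may assume $\psi_1=\psi$ near $Z_p$.

Now shear, with $\xi=x$, so that $\psi_t^*\omega$ tames $I$ along the discs. No change is needed at $t=0,1$ or near $|y|=R$. Extend $\psi_t$ by $\iota$ over $\{|y|\ge R\}$.

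Each $\psi_t$ is injective on $Z_{p_t}$, and along $Z_{p_t}$ it is a local diffeomorphism satisfying (T2). By the shrinking observation and compactness of $[0,1]$, the restrictions to $N_{p_t}(c')$ form a path of tubes for some small $c'>0$. It runs from an inclusion to $\psi|_{N_p(c')}$. Finally, increase $c'$ to $c$, using the given map $\psi$. ∎

### Proof of Proposition 1

We first build a tube for a polynomial with a double root, with the node of $W_p$ corresponding to $L$. We then separate the double root.

Form $\widetilde X$ from $L$, and straighten its lines near $D_0$ and near $S$. Call the resulting spheres $P_1,\dots,P_{n-1}$, where $P_1$ is the one meeting $S$. Let $P_j$ meet $D_0$ at $z=a_j$, and put
$$p(z)=(z-a_1)^2(z-a_2)\cdots(z-a_{n-1}),\qquad o=(0,0,a_1),\qquad V=\bigcup_{s\ge0}W_{p-s}\subset\mathbb C^3 .$$
Near $a_1$, choose a holomorphic coordinate $\zeta$ with $\zeta^2=p(z)$. In the coordinates $(x,y,\zeta)$ near $o$, the surface $W_{p-s}$ is exactly $Q_s$. So $\Phi$ maps a punctured neighbourhood of $o$ in $V$ into $W$.

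*Step 1.* We construct a smooth map $\Psi$ into $W$, defined away from $o$ on a neighbourhood of $Z_p\cup\{|y|\ge R\}$ in $V$, for some large $R$. It will have these properties:

* **(a)** $\Psi=\Phi$ near $o$, and $\Psi=\iota$ on $\{|y|\ge R\}$;
* **(b)** $\Psi$ maps $Z_p\setminus\{o\}$ injectively into $W\setminus L$;
* **(c)** $\Psi^*\omega$ tames $I$ on $TW_p$ at every point of $Z_p\setminus\{o\}$.

We first define $\Psi$ on $W_p$. Resolve the node $o$, and add the curve $1/y=0$ using the coordinates $(z,1/y)$. The components of $Z_p$ close up to disjoint spheres $\ell_1,\dots,\ell_{n-1}$.

Each $\ell_j$ has square $-1$. For $j>1$, a normal coordinate is $x$ where $y$ is finite, and $p(z)/2=yx$ near $y=\infty$. For $j=1$, the corresponding coordinates are $\zeta/y$ and $\zeta$. In both cases the transition function is $y$, so the normal bundle is $\mathcal O(-1)$.

By straightening, $\iota$ identifies $\ell_j$ with $P_j$ near $y=\infty$, and $\Phi$ identifies $\ell_1$ with $P_1$ near $y=0$. They also identify the oriented normal bundles over these small discs. Extend to orientation-preserving diffeomorphisms $\ell_j\to P_j$. Both normal bundles have Euler number $-1$, so their identification extends as well.

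The tubular neighbourhood theorem now gives an orientation-preserving local diffeomorphism $\Psi$ near $Z_p\setminus\{o\}$ in $W_p$ satisfying (a) and (b). Shear it to obtain (c), using $\xi=x$ for $j>1$ and $\xi=\zeta$ for $j=1$. No change is needed near $o$ or for large $|y|$.

Near $Z_p\setminus\{o\}$, the set $V$ is a smooth manifold with boundary $W_p$. So $\Psi$ extends smoothly to a neighbourhood in $V$: patch local extensions by a partition of unity, as maps to $\mathbb C^3$, and retract onto $W$. Use only $\Phi$ near $o$ and only $\iota$ for large $|y|$. After increasing $R$, this gives (a)–(c).

*Step 2.* Let $c>0$ be small and put $s=c^2$. Then $p-s$ has simple roots. By the shrinking observation, $\psi=\Psi|_{N_{p-s}(c)}$ is defined. We claim that it is a tube.

Condition (T1) holds by (a). Condition (T2) holds in a fixed neighbourhood of $o$, where $\psi^*\omega$ is the Kähler form of $Q_s$. It also holds on $\{|y|\ge R\}$. On the remaining part it holds for small $c$, by (c) and compactness. In particular, $\psi$ is a proper immersion.

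Suppose $\psi$ fails to be injective for a sequence $c_k\to0$. Take distinct points $b_k,b_k'\in N_{p-c_k^2}(c_k)$ with the same image. By the shrinking observation, a subsequence of these pairs converges to a pair $b,b'\in Z_p$.

If $b=o$, then $\Psi(b_k)$ approaches $L$. Otherwise it converges to $\Psi(b)\notin L$. The same holds for $b'$, so (b) forces $b=b'$. But on a fixed neighbourhood of $b$, the map $\Psi$ is injective on each $W_{p-s}$ with $s>0$ small. If $b=o$, this holds because $\Phi$ is injective on $Q_s$. Otherwise it follows from (c) and the inverse function theorem applied to $(\Psi,s)$. This contradiction proves the claim.

*Step 3.* Let $\gamma$ be the arc for $p-s$ given by $\zeta\in[-\sqrt s,\sqrt s]$. Over $\gamma$, the equations $2xy=\zeta^2-s$ and $|x|=|y|$ say that $y=-\bar x$ and $2|x|^2+\zeta^2=s$. By (1), $L_\gamma$ is therefore the real sphere of $Q_s$.

This sphere lies in $\{|x|\le c/\sqrt2\}$, and for small $c$ it lies in the region where $\Psi=\Phi$. Hence $\psi(L_\gamma)$ is the zero section of the Weinstein neighbourhood, which is $L$. ∎

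This completes the proof of the theorem.
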